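# A sharp criterion and a Berry–Esseen bound for the GUE corners limit of $q$-distributed lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $q^{\mathrm{vol}}$-distributed lozenge tilings of a sawtooth domain, with arbitrary depth $N$, parameter $q$ and top row. We define an explicit number $\delta$ and prove that the bottom $K$ rows are within $CK^{3/2}\delta$ of the lattice GUE corners process in total variation, where $C$ is an absolute constant. Conversely, a GUE corners limit exists only if $\delta\to0$. In the regime $q=e^{-\gamma/N}$ of Mkrtchyan and Petrov, with $\gamma>0$ fixed, the distance has exact order $\min(1,K^{3/2}N^{-1/2})$ for $K\ge2$. Their conjecture for $\gamma\to\infty$ holds for all top rows allowed by its hypotheses exactly when $\gamma=O(\sqrt N\log N)$.

## 1. Introduction

### 1.1 The model and earlier results

A *pattern of depth $N$* is an integer array $(\lambda^k_j)_{1\le j\le k\le N}$ with $\lambda^{k+1}_{j+1}\le\lambda^k_j\le\lambda^{k+1}_j$. Patterns with top row $\lambda^N=\nu$ encode the lozenge tilings of a sawtooth domain. The measure $P=P^N_{q,\nu}$ gives each such pattern probability proportional to $q^{\mathrm{vol}}$, where
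$$\mathrm{vol}=\sum_{k<N}|\lambda^k|,\qquad |\lambda^k|=\sum_j\lambda^k_j .$$
The reflection $\lambda^k_j\mapsto-\lambda^k_{k+1-j}$ exchanges $q$ and $1/q$, so we take $q=e^{-\varepsilon}\in(0,1]$. We always assume $\nu_1>\nu_N$.

The *GUE corners process* of rank $K$ is the law on real interlacing arrays with density proportional to $\prod_{i<j}(\xi^K_i-\xi^K_j)\prod_j\varphi(\xi^K_j)$, where $\varphi$ is the standard normal density [Ba]. It was found in tilings by Johansson and Nordenstam [JN] and by Okounkov and Reshetikhin [OR]. The strongest results we know of for the present problem are the following.

* For $q=1$, Gorin and Panova [GP] and Novak [No] proved convergence to it for sawtooth domains whose top rows have a limit profile. Aggarwal and Gorin [AG] extended this to general simply connected domains.

* For $q=e^{-\gamma/N}$ with $\gamma$ fixed, Mkrtchyan and Petrov [MP] proved convergence under the assumption
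$$\sup_{0<x\le1}\big|\nu_{\lceil Nx\rceil}/N-\mathsf f(x)\big|=o(N^{-1/2}).\tag{A}$$
Here $\mathsf f$ is a nonincreasing function on $[0,1]$, not almost everywhere constant, with $\mathsf f(1)=0$.

These are weak limit theorems for a fixed number of rows at scale $\sqrt N$. For $\gamma\to\infty$ with $\gamma=o(N)$, it is conjectured in [MP, §1.5] that (A) and $\mathsf f'(1)<0$ still give the GUE corners limit, with centering $o(N)$ and scale $o(\sqrt N)$. It is also argued there, heuristically, that polygons have no such limit in this regime.

For the continuous analogue of the case $q=1$, namely corners of unitarily invariant matrices, the limits at fixed rank are classified in [OV], and quantitative comparisons with the GUE are given in [MM].

### 1.2 New results

Let $[x]=(1-q^x)/(1-q)$, with $[x]=x$ if $q=1$. Put $\ell_i=\nu_i+N-i$, and define $m\in[\nu_N,\nu_1]$ by
$$\sum_{i=1}^N[\ell_i-m]=\sum_{j=0}^{N-1}[j].$$
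For $1\le i\le N$ and $0\le j<N$ set
$$b_i=\frac{[\ell_i-m]}{[N]},\qquad c_j=\frac{[j]}{[N]},$$
and define
$$\sigma^2=\sum_i b_i^2-\sum_j c_j^2,\qquad R=1+\max_i|b_i|,\qquad \delta=\frac R\sigma .$$
Lemma 1 shows that $\sigma^2>0$.

Let $P_K$ be the law of the rows $1,\dots,K$ under $P$. We describe row $K$ by
$$x_j=\lambda^K_j+K-j,\qquad \xi_j=\frac{x_j-x_0}{\sigma}\quad(1\le j\le K),\qquad\text{where } x_0=m+\frac{K-1}2 .$$
The *lattice GUE corners process* $G_K$ is the probability measure on all patterns of depth $K$ with weights proportional to $\prod_{i<j}(\xi_i-\xi_j)\prod_j\varphi(\xi_j)$.

**Theorem 1.** There are absolute constants $C,c>0$ such that the following hold for all $N,q,\nu$ and $1\le K\le N$.

(a) $d_{TV}(P_K,G_K)\le CK^{3/2}\delta$.

(b) Let $U_1,\dots,U_K$ be uniform on $[-\frac12,\frac12]$, independent of each other and of the pattern. The law of $(\xi_j+U_j/\sigma)_{j\le K}$ is within $CK^{3/2}\delta$, in total variation, of the law of the ordered spectrum of a $K\times K$ GUE matrix.

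(c) Suppose $K\ge2$ and $\delta\le c$. Let $G'$ be any law on patterns of depth $K$ under which the lower rows are uniform given row $K$, for example $G_K$. Then
$$d_{TV}(P_K,G')\ge c\,(1-q)\sigma\min(K^{3/2},\delta^{-1}).$$

**Theorem 2.** For an arbitrary sequence of triples $(N,q,\nu)$, the following are equivalent.

(i) $\delta\to0$.

(ii) $N\to\infty$, and for each fixed $K$ the array $((\lambda^k_j-m)/\sigma)_{j\le k\le K}$ converges in law to the GUE corners process.

(iii) With some centering and scaling, $\lambda^1_1$ converges in law to $\mathcal N(0,1)$.

When these conditions hold we say that *the GUE limit holds*. In the corollaries, $q=e^{-\gamma/N}$ and $N\to\infty$.

**Corollary 3 (fixed $\gamma$).** Fix $\gamma\ge0$. Suppose $\nu_1-\nu_N=O(N)$ and $\liminf\sigma^2/N>0$, as is the case under (A). Then $d_{TV}(P_K,G_K)=O(K^{3/2}N^{-1/2})$. If $\gamma>0$, then for large $N$, uniformly in $2\le K\le N$,
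$$d_{TV}(P_K,G_K)\asymp\min(1,K^{3/2}N^{-1/2}).$$

Thus the main theorem of [MP] holds in total variation for $K=o(N^{1/3})$ rows simultaneously, and this range is optimal. The same exponent governs the transition from Wishart to Gaussian matrices [JL, BDER].

**Corollary 4 (the conjecture of [MP]).** Let $\gamma\to\infty$ with $\gamma=o(N)$. Assume (A) and $-\infty<\mathsf f'(1)<0$. Put $e_N=\max_i|\nu_i-N\mathsf f(i/N)|$.

(a) If $e_N=o\big(\frac N\gamma\log\frac N\gamma\big)$, then the GUE limit holds, with $m=o(N)$ and $\sigma=o(\sqrt N)$. The condition is automatic if $\gamma=O(\sqrt N\log N)$ or if $e_N=O(1)$.

(b) If $\gamma/(\sqrt N\log N)$ is unbounded, one can change the single entry $\nu_N$ so that (A) still holds and the GUE limit fails.

**Corollary 5 (polygons).** Let $\gamma\to\infty$ with $\gamma=o(N)$, and fix $\theta\in(0,1)$. Suppose the last $n=\theta N+O(1)$ entries of $\nu$ are equal and $\liminf(\nu_{N-n}-\nu_N)/N>0$, as for a hexagon. Then the GUE limit holds if and only if
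$$\theta\gamma-\log N+\log\log N\to-\infty .$$

So for polygons the limit survives in a logarithmic range of $\gamma$, contrary to the heuristic in [MP].

We treat sawtooth domains only. At $q=1$ the upper bounds appear to be new as well, but we do not claim that they are optimal there.

**Method.** The exact identities we start from, Lemmas 2 and 3, are forms of results in [BO, Pe, Ol], and we include short proofs. The use of a rational kernel in place of the exponential goes back to Curry and Schoenberg [CS]. There are three further ingredients. A majorization inequality controls all error terms by $\delta$. One explicit vertical contour works for every top row. Finally, we compare determinants through the subspaces spanned by their rows, which gives the exponent $3/2$.

## 2. Exact facts

Write $X=\lambda^1_1$, $y(x)=[x-m]/[N]$ and $w_j=q^j/[N]$. The function $y$ is increasing, and
$$b_i=y(\ell_i),\qquad \sum_{j=0}^{N-1}w_j=1,\qquad y(x+j)=c_j+w_j[x-m].\tag{1}$$
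We write $h_k$ for the complete symmetric polynomials, and use standard facts about Schur polynomials from [Ma, Ch. I].

**Lemma 1.** For convex $f$ on $[-R,R]$ we have $\sum f(b_i)\ge\sum f(c_j)$. For complex-valued $f\in C^2[-R,R]$,
$$\Big|\sum f(b_i)-\sum f(c_j)\Big|\le\frac{\sigma^2}2\sup|f''|.\tag{2}$$
Moreover,
$$\sigma^2\ge\sum_i(b_i-c_{N-i})^2>0,\tag{3}$$
$$\frac1\sigma\le\delta,\qquad \frac1N\le\delta^2,\qquad(1-q)\sigma\le2\delta,\qquad\frac1{[N]}\le3\delta^2.\tag{4}$$

*Proof.* The sequences $b_i$ and $c_{N-i}$ are decreasing and have equal sums. Their difference has the sign of $\nu_i-m$, so its partial sums are nonnegative. The first claim is therefore Karamata's inequality. Applying it to $\frac12u^2\sup|f''|-\operatorname{Re}(e^{\mathrm i\theta}f(u))$ for all real $\theta$ gives (2). Summation by parts gives $\sum c_{N-i}(b_i-c_{N-i})\ge0$, and hence (3).

The first two bounds in (4) follow from $R\ge1$ and $\sigma^2\le NR^2$. For the third, let $q<1$ and $B=1/(1-q^N)$. Each of the families $B-b_i$ and $B-c_j$ is positive and has sum $1/(1-q)$. Hence
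$$\sigma^2\le R\sum_i|b_i-c_{N-i}|\le\frac{2R}{1-q}.$$
Finally, $1/[N]=1-q+q^N/[N]\le1-q+1/N\le3\delta^2$. ∎

**Lemma 2.** If $\tilde y(x)$ is a nonconstant affine function of $[x]$, then for all $k\ge0$
$$\mathbb E\,h_k\big(\tilde y(X),\dots,\tilde y(X+N-1)\big)=h_k\big(\tilde y(\ell_1),\dots,\tilde y(\ell_N)\big).$$
In particular, for $|z|<1/R$,
$$\mathbb E\prod_{j=0}^{N-1}\frac1{1-zy(X+j)}=\prod_{i=1}^N\frac1{1-zb_i}.\tag{5}$$

*Proof.* Let $q<1$. Since $\mathrm{vol}=\sum_k(N-k)(|\lambda^k|-|\lambda^{k-1}|)$, we have
$$\mathbb E\,q^{kX}=\frac{s_\nu(q^{N-1+k},q^{N-2},\dots,1)}{s_\nu(q^{N-1},\dots,1)}=\frac{h_k(q^{\ell_1},\dots,q^{\ell_N})}{h_k(1,q,\dots,q^{N-1})}.\tag{6}$$
The second equality follows on writing $s_\nu$ and $h_k=s_{(k)}$ as ratios of alternants. This proves the claim for $\tilde y(x)=q^x$.

The claim is equivalent to $\mathbb E\prod_j(z-\tilde y(X+j))^{-1}=\prod_i(z-\tilde y(\ell_i))^{-1}$ for large $|z|$, and this identity is preserved by affine changes of $\tilde y$. The case $q=1$ follows by continuity. The series for (5) converge because $b_N\le y(X+j)\le b_1$. ∎

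**Lemma 3.** Let $M=N-K\ge1$. The probability that row $K$ has coordinates $x_1>\dots>x_K$ is a constant multiple of
$$\prod_{i<j}\big(y(x_i)-y(x_j)\big)\cdot\det[g_k(x_j)]_{0\le k<K,\ 1\le j\le K},$$
where
$$g_k(x)=q^{x-m}\sum_{i:\,\ell_i>x}\operatorname*{Res}_{z=b_i}\ z^{K-1-k}\,\frac{\prod_{r=1}^{M-1}(z-y(x+r))}{\prod_{l=1}^N(z-b_l)}.$$

*Proof.* Both sides are unchanged by a common integer translation of $\nu$ and the row. When comparing any finite set of rows $\kappa$, we may therefore assume that they and $\nu$ are partitions. The probability of $\kappa$ is proportional to
$$s_\kappa(q^{N-1},\dots,q^M)\,s_{\nu/\kappa}(q^{M-1},\dots,1).$$
The first factor is a constant times $\prod_jq^{Mx_j}\prod_{i<j}(y(x_i)-y(x_j))$.

Put $x_j=K-j$ for $K<j\le N$. By the Jacobi–Trudi identity, the second factor is the $N\times N$ determinant with entries
$$h_{\ell_i-x_j-M}(1,\dots,q^{M-1})=\mathbf 1_{\ell_i>x_j}\prod_{r=1}^{M-1}\frac{[\ell_i-x_j-r]}{[r]}.$$
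Up to a common constant, these entries equal
$$q^{-(M-1)x_j}\,\mathbf 1_{\ell_i>x_j}\prod_{r=1}^{M-1}\big(b_i-y(x_j+r)\big).$$
The last $M$ columns do not depend on $\kappa$, and they are the values at $b_1,\dots,b_N$ of polynomials of degree less than $M$. They are annihilated by the $K$ linearly independent functionals
$$(f_i)\mapsto\sum_i\frac{b_i^{K-1-k}f_i}{\prod_{l\ne i}(b_i-b_l)},\qquad0\le k<K,$$
because a divided difference at $N$ points kills polynomials of degree at most $N-2$. Multiply on the left by a fixed invertible matrix whose first $K$ rows are these functionals. The result is block triangular, which gives the formula. ∎

## 3. Uniform estimates

Put $\eta=K^{3/2}\delta$. In §§3–5, the letters $C,c$ and the symbol $O(\cdot)$ refer to absolute constants. Parts (a) and (b) of Theorem 1 are trivial unless $\eta$ is small, so we assume $\eta\le\eta_0$ for a sufficiently small absolute constant $\eta_0$. Set
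$$L_0=\delta^{-1/3},\qquad L=L_0/100 .$$
By the choice of $\eta_0$, we can make $L$ as large, and $\delta L_0$ and $K/L^2=10^4\eta^{2/3}$ as small, as we need. By (4), $K<N$ and $\varepsilon\sigma\le4\delta$.

We always relate $x$ and $\xi$ by $x=x_0+\sigma\xi$. Define
$$\zeta(\xi)=\frac{1-e^{-\varepsilon\sigma\xi}}{\varepsilon\sigma},$$
with $\zeta(\xi)=\xi$ if $q=1$. This is an increasing affine function of $[x]$, and
$$\zeta(\xi)=\xi+O(\delta|\xi|^2)\qquad(\xi\in\mathbb C,\ |\xi|\le L_0).\tag{7}$$
We will also use the following consequence of the exponential series:
$$r^k/\sqrt{k!}\le4^ke^{r^2/32}\qquad(r\ge0).\tag{8}$$

**Lemma 4 (local expansion).** Let $\sqrt K\le\rho\le L_0$, and let $t,\xi,a\in\mathbb C$ satisfy $|t|,|\xi|\le\rho$ and $|a|\le2R$. Then $q^{x-m}=e^{O(\delta\rho)}$ and $|y(x+j)|\le2R$ for $0\le j<N$. With principal logarithms,
$$\sum_{j=0}^{N-1}\log\Big(1-t\,\frac{y(x+j)-a}\sigma\Big)-\sum_{i=1}^N\log\Big(1-t\,\frac{b_i-a}\sigma\Big)=\frac{t^2}2-t\xi+O(\delta\rho^3).$$

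*Proof.* Since $K\le\rho^2$, we have $(x-m)/\sigma=\xi+O(\delta\rho^2)$ and $\varepsilon(1+|x-m|)=O(\delta\rho)$. This gives the claim on $q^{x-m}$. It also shows that $Y=[x-m]$ satisfies
$$Y/\sigma=\xi+O(\delta\rho^2),\qquad|Y|\le2\sigma\rho .$$
By (1) and (4), $|y(x+j)|\le1+6R\delta\rho\le2R$.

Put $s=t/\sigma$ and $f(u)=-\log(1-s(u-a))$. For $|u|\le2R$ we have $|s(u-a)|\le4\delta\rho$, so
$$f'(u)=s(1+O(\delta\rho)),\qquad f''(u)=s^2(1+O(\delta\rho)).$$
By (1),
$$\sum_jf(y(x+j))-\sum_jf(c_j)=sY(1+O(\delta\rho))=t\xi+O(\delta\rho^3).$$
By (2), applied to $f(u)-s^2u^2/2$,
$$\sum_if(b_i)-\sum_jf(c_j)=t^2/2+O(\delta\rho^3).$$
Subtracting proves the lemma. ∎

**Lemma 5 (tails).** The event $\mathcal E=\{\max_j|\xi_j|\le L\}$ satisfies $P(\mathcal E^c)\le e^{-L^2/100}$.

*Proof.* For $t=\pm L/6$ consider
$$e_t(x)=\frac{\prod_i(1-tb_i/\sigma)}{\prod_j(1-ty(x+j)/\sigma)}.$$
All factors are positive on an interval containing $[\nu_N,\nu_1]$ and $x_0+\sigma t$. On this interval $e_t$ is increasing if $t>0$ and decreasing if $t<0$. By (5), $\mathbb Ee_t(X)=1$, and by Lemma 4, $e_t(x_0+\sigma t)\ge ce^{t^2/2}$. Markov's inequality gives
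$$P(|X-x_0|\ge\sigma L/6)\le Ce^{-L^2/72}.$$

Let $(D_1,\dots,D_K)$ be uniform on the probability simplex and independent of the pattern. For real $a_j$ we have $\mathbb E(\sum D_ja_j)^k=h_k(a)/\binom{k+K-1}k$. Given row $K$, the lower rows have law $P^K_{q,\lambda^K}$. So Lemma 2, applied at depth $K$, shows that the bounded variables
$$\sum_jD_j\zeta(\xi_j)\qquad\text{and}\qquad\sum_jD_j\,\zeta\Big(\frac{X+j-1-x_0}\sigma\Big)$$
have the same moments, and hence the same law.

On $\mathcal E^c$ we have $\max_j|\zeta(\xi_j)|\ge L/2$. With conditional probability $4^{1-K}$, the weight $D_j$ of a maximizing index is at least $3/4$, and then the first variable has modulus at least $L/4$. If the second variable has modulus at least $L/4$, then $|X-x_0|\ge\sigma L/6$, by (7) and $K/\sigma\le1$. Therefore
$$P(\mathcal E^c)\le C4^Ke^{-L^2/72}\le e^{-L^2/100}.\qquad∎$$

Let $\Lambda=(\mathbb Z-x_0)/\sigma$ and $S=\Lambda\cap[-L,L]$. Let $\mathrm{He}_n$ be the monic Hermite polynomials for the weight $\varphi$, so that
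$$\frac1{2\pi\mathrm i}\int_{\mathrm i\mathbb R}t^ne^{t^2/2-t\xi}\,dt=\mathrm{He}_n(\xi)\varphi(\xi).\tag{9}$$

**Definition.** A family $f_0,\dots,f_{K-1}:S\to\mathbb R$ is *nearly Hermite* if, on $S$,
$$f_k(\xi)=\frac1{\sqrt{k!\,\varphi(\xi)}}\,\frac1{2\pi\mathrm i}\int_{-2\mathrm iL}^{2\mathrm iL}t^ke^{t^2/2-t\xi}H_k(t,\xi)\,dt+O(e^{-L^2/3}),\tag{10}$$
where each $H_k$ is holomorphic near $\{|t|,|\xi|\le L_0\}$ and
$$|H_k(t,\xi)-1|\le C\delta\rho^3\quad\text{whenever }|t|,|\xi|\le\rho\text{ and }\sqrt K\le\rho\le L_0.\tag{11}$$

**Lemma 6.** There are nearly Hermite families $(u_k)$ and $(v_k)$ such that, on $\mathcal E$, the law of row $K$ is proportional to $\det[u_k(\xi_j)]\det[v_k(\xi_j)]$.

*Proof.* **Step 1: the Vandermonde factor.** Put $u_k(\xi)=\mathrm{He}_k(\zeta(\xi))\sqrt{\varphi(\xi)/k!}$. Then $\det[u_k(\xi_j)]$ is a constant times
$$\prod_{i<j}(y(x_i)-y(x_j))\prod_j\sqrt{\varphi(\xi_j)}.$$
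By (9), $u_k$ equals the main term of (10) with the integral taken over all of $\mathrm i\mathbb R$ and with
$$H_k=\exp\big(t(\xi-\zeta)+(\zeta^2-\xi^2)/2\big).$$
Estimate (7) gives (11). It also gives $|H_k|\le C$ for $t\in\mathrm i\mathbb R$ and $\xi\in S$. By (8), the part $|t|>2L$ contributes at most $C4^Ke^{L^2/4-L^2}$. So $(u_k)$ is nearly Hermite.

**Step 2: an integral for $g_k$.** Let
$$a=a(x)=\tfrac12\big(y(x)+y(x+M)\big).$$
For integer $x$, the rational function defining $g_k$ is $O(z^{-2})$ at infinity. It has no poles in the strip $y(x)<\operatorname{Re}z<y(x+M)$, because the numerator cancels them. The sum of residues is therefore an integral over the line $\operatorname{Re}z=a$. Substituting $z=a+\sigma/t$ shows that $g_k(x)$ is a nonzero constant times
$$I_k(\xi)=\frac{q^{x-m}}{2\pi\mathrm i}\int_{\mathrm i\mathbb R}t^k\Big(1+\frac{ta}\sigma\Big)^{K-1-k}\Phi(t)\,dt,$$
where
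$$\Phi(t)=\frac{\prod_{r=1}^{M-1}\big(1-t(y(x+r)-a)/\sigma\big)}{\prod_{i=1}^N\big(1-t(b_i-a)/\sigma\big)}.$$
Put $v_k=I_k/\sqrt{k!\,\varphi}$. Lemma 3 then gives the asserted product of determinants.

Now allow complex $\xi$. The function $\log\Phi$ differs from the expression in Lemma 4 by $K+1$ terms, each $O(\delta\rho)$. Hence, in the range of that lemma,
$$\log\Phi(t)=t^2/2-t\xi+O(\delta\rho^3).\tag{12}$$
It follows that
$$H_k=q^{x-m}(1+ta/\sigma)^{K-1-k}\,\Phi(t)\,e^{t\xi-t^2/2}$$
satisfies (11). It remains to bound the part $|t|>2L$ of the integral for $\xi\in S$.

**Step 3: decay along the contour.** Let $\alpha_1\le\dots\le\alpha_{M-1}$ be the numbers $|y(x+r)-a|/\sigma$, and let $\beta_1\le\dots\le\beta_N$ be the numbers $|b_i-a|/\sigma$.

By the choice of $a$, the points $y(x+1),\dots,y(x+M-1)$ are exactly the points of $y(\mathbb Z)$ at distance less than $a-y(x)$ from $a$. The $b_i$ are distinct points of $y(\mathbb Z)$. Therefore
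$$\beta_i\ge\alpha_i\quad(i<M),\qquad\beta:=\beta_M>0.$$
Also $\beta_N\le3\delta$. By (12) and Cauchy's estimate with $\rho=L$,
$$\sum_{i\le N}\beta_i^2-\sum_{i<M}\alpha_i^2=(\log\Phi)''(0)=1+O(\delta L).$$
The $K+1$ terms with $i\ge M$ total $O(K\delta^2)$, so $\sum_{i<M}(\beta_i^2-\alpha_i^2)\ge4/5$.

For real $\tau$ and $i<M$,
$$\log\frac{1+\beta_i^2\tau^2}{1+\alpha_i^2\tau^2}\ge\frac{(\beta_i^2-\alpha_i^2)\tau^2}{1+\beta^2\tau^2}.$$
Consequently,
$$|\Phi(\mathrm i\tau)|\le(1+\beta^2\tau^2)^{-(K+1)/2}\exp\Big(-\frac25\cdot\frac{\tau^2}{1+\beta^2\tau^2}\Big).$$
Let $|\tau|\ge\tau_0:=2L$ and $r=\min(|\tau|,1/\beta)$. Then $r\ge\tau_0$ and $r^2/2\le\tau^2/(1+\beta^2\tau^2)\le r^2$. Since $r^{K+1}e^{-r^2/5}$ decreases for $r\ge\tau_0$,
$$(|\tau|/\tau_0)^{K+1}|\Phi(\mathrm i\tau)|\le(r/\tau_0)^{K+1}e^{-r^2/5}\le e^{-\tau_0^2/5}.$$
Moreover $|1+\mathrm i\tau a/\sigma|\le2|\tau|/\tau_0$. Using (8) for $\tau_0^k/\sqrt{k!}$, we obtain
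$$\frac{|\tau|^k}{\sqrt{k!}}\,\Big|1+\frac{\mathrm i\tau a}\sigma\Big|^{K-1-k}|\Phi(\mathrm i\tau)|\le8^Ke^{-\tau_0^2/6}\,\frac{\tau_0^2}{\tau^2}.$$
So the part $|t|>2L$ contributes at most $CL8^Ke^{L^2/4-2L^2/3}\le e^{-L^2/3}$ to $v_k$. ∎

## 4. Comparing determinants

Let $\mathcal F$ be a $K$-dimensional subspace of a real $L^2$ space on the line, with orthonormal basis $(f_k)$. By Andréief's identity, $\Psi_{\mathcal F}=\det[f_k(\xi_j)]$ is a unit vector in the $L^2$ space of ordered $K$-tuples. Up to sign, it depends only on $\mathcal F$.

**Lemma 7.** Let $(e_k)_{k<K}$ be an orthonormal basis of $\mathcal W$. Let $\mathcal F=\operatorname{span}(e_k+r_k)$, where $s^2:=\sum_k\|r_k\|^2<1$. Then $\dim\mathcal F=K$ and, for a suitable sign, $\|\Psi_{\mathcal F}-\Psi_{\mathcal W}\|^2\le2s^2$.

*Proof.* The map $e_k\mapsto r_k$ has norm less than $1$, so $\dim\mathcal F=K$. The principal angles $\theta_j$ between the two spaces satisfy
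$$\sum_j\sin^2\theta_j=\sum_k\operatorname{dist}(e_k,\mathcal F)^2\le s^2.$$
Hence $|\langle\Psi_{\mathcal F},\Psi_{\mathcal W}\rangle|=\prod\cos\theta_j\ge\prod\cos^2\theta_j\ge1-s^2$. ∎

Let $\psi_n=\mathrm{He}_n\sqrt{\varphi/n!}$ be the orthonormal Hermite functions, and let $W_n=\operatorname{span}(\psi_0,\dots,\psi_{n-1})$. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. Write $\|\cdot\|_\Lambda$ and $\|\cdot\|_S$ for the $L^2$ norms on $\Lambda$ and $S$, with mass $1/\sigma$ at each point.

Define the raising operator by $A\psi_n=\sqrt{n+1}\,\psi_{n+1}$. Multiplication by $\xi$ is $A+A^*$, and differentiation is $(A^*-A)/2$. So for $f\in W_n$,
$$\|Af\|,\ \|f'\|\le\sqrt n\|f\|,\qquad\|\xi f\|\le2\sqrt n\|f\|,\qquad\sup f^2\le\int|(f^2)'|\le2\sqrt n\|f\|^2.\tag{13}$$
If also $n\le2L^2$, then
$$\big|\,\|f\|_\Lambda^2-\|f\|^2\big|\le\frac1\sigma\int|(f^2)'|\le\frac14\|f\|^2.\tag{14}$$
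We have $\mathrm{He}_k(\xi)=\mathbb E(\xi+\mathrm iZ)^k$ for a standard normal $Z$. With (8) this gives $|\psi_k(\xi)|\le C4^ke^{-\xi^2/5}$, and therefore
$$\frac1\sigma\sum_{\xi\in\Lambda\setminus S}\ \sum_{k<K}\psi_k(\xi)^2\le e^{-L^2/3}.\tag{15}$$
By (14) and (15), $\|f\|_S^2\ge\frac12\|f\|^2$ on $W_K$. From now on, $\mathcal W$ denotes the restriction of $W_K$ to $S$.

**Lemma 8.** A nearly Hermite family spans a $K$-dimensional space $\mathcal F\subset L^2(S)$ with $\|\Psi_{\mathcal F}-\Psi_{\mathcal W}\|\le C\eta$ for a suitable sign.

*Proof.* By (11) and Cauchy's estimate, each Taylor coefficient of $H_k-1$ of total degree $d$ has modulus at most
$$C\delta\rho^{3-d}\qquad\text{for every }\rho\in[\sqrt K,L_0].\tag{16}$$
In particular, it is at most $CL_0^{-d}$.

Let $\tilde H_k$ be the Taylor polynomial of $H_k$ of total degree $D=\lfloor L^2\rfloor$, and let $\xi\in S$. For $|t|\le2L$,
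$$|H_k-\tilde H_k|\le C\sum_{d>D}(d+1)50^{-d}\le Ce^{-L^2}.$$
For $|t|\ge2L$,
$$|\tilde H_k|\le C(|t|/2L)^D\le Ce^{|t|^2/8}.$$
By (8), we may therefore replace $H_k$ by $\tilde H_k$ in (10) and extend the integral to $\mathrm i\mathbb R$, at a cost $O(4^Ke^{-3L^2/4})$.

By (9), a monomial $t^p\xi^l$ of degree $d=p+l$ now produces the function $\xi^lA^p\psi_k$. This is a combination of the $\psi_n$ with $|n-k|\le d$, and by (13) its norm is at most $(2\sqrt{K+d})^d$. We bound the norm of the total contribution of the degree $d$ part of $\tilde H_k-1$ in two cases.

* For $d\le3$, take $\rho=\sqrt K$ in (16). The bound is $C\eta$.
* For $3<d\le D$, take $\rho=L_0$. Since $K+d\le2L^2$, the bound is
$$C(d+1)\,\delta(K+d)^{3/2}\big(2\sqrt{K+d}/L_0\big)^{d-3}\le C\eta(d+1)^{5/2}30^{-d}.$$

Summing over $d$ and taking real parts, we find that on $S$
$$f_k=\psi_k+\sum_{n<K+D}B_{nk}\psi_n+O(e^{-L^2/3}),\qquad|B_{nk}|\le C\eta\,4^{-|n-k|}.$$
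The block $B'=(B_{nk})_{n,k<K}$ has operator norm at most $C\eta$, by Schur's test. The remaining entries satisfy
$$\sum_{n\ge K>k}B_{nk}^2\le C\eta^2\sum_{j\ge1}j\,16^{-j}\le C\eta^2.$$
Regard $f=(f_k)_{k<K}$ and $\psi=(\psi_k)_{k<K}$ as row vectors. By (14),
$$f=\psi(I+B')+r,\qquad\sum_k\|r_k\|_S^2\le C\eta^2+CKLe^{-2L^2/3}\le C\eta^2.$$
Since $\|\cdot\|_S^2\ge\frac12\|\cdot\|^2$ on $W_K$, there is a matrix $\Gamma$ of norm at most $\sqrt2$ such that $\psi\Gamma$ is an orthonormal basis of $\mathcal W$. Multiply on the right by $(I+B')^{-1}\Gamma$ and apply Lemma 7. ∎

## 5. Proof of Theorem 1

### Row $K$

Let $Q$ be the law of row $K$ under $G_K$. By Weyl's dimension formula, $Q$ is proportional to $\det[\psi_k(\xi_j)]^2$. Thus $Q$ is the determinantal process given by the orthogonal projection onto $W_K$ in $L^2(\Lambda)$. A site $\xi$ is occupied with probability
$$p(\xi)=\sigma^{-1}\sup\{f(\xi)^2:\ f\in W_K,\ \|f\|_\Lambda=1\},$$
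and two distinct sites $\xi,\xi'$ are both occupied with probability at most $p(\xi)p(\xi')$. From (13)–(15),
$$p(\xi)\le C\sqrt K/\sigma,\qquad Q(\mathcal E^c)\le2e^{-L^2/3},\qquad\mathbb E_Q\sum_j\xi_j^2\le CK^2.\tag{17}$$
For the last bound, note that the expectation equals $\sum_k\|\xi f_k\|_\Lambda^2$, where $(f_k)$ is an orthonormal basis of $W_K$ in $L^2(\Lambda)$.

Let $\mathcal U$ and $\mathcal V$ be the spans of the two families in Lemma 6. Conditionally on $\mathcal E$, row $K$ has density $\Psi_{\mathcal U}\Psi_{\mathcal V}/\langle\Psi_{\mathcal U},\Psi_{\mathcal V}\rangle$ under $P$, and density $\Psi_{\mathcal W}^2$ under $Q$. By Cauchy–Schwarz and Lemma 8,
$$\|\Psi_{\mathcal U}\Psi_{\mathcal V}-\Psi_{\mathcal W}^2\|_{L^1}\le\|\Psi_{\mathcal U}-\Psi_{\mathcal W}\|+\|\Psi_{\mathcal V}-\Psi_{\mathcal W}\|\le C\eta.$$
In particular $\langle\Psi_{\mathcal U},\Psi_{\mathcal V}\rangle=1+O(\eta)$. By Lemma 5 and (17), $\mathcal E^c$ has probability $O(\delta)$ under both laws. Hence
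$$d_{TV}\big(\mathrm{Law}_P(\lambda^K),Q\big)\le C\eta.\tag{18}$$

### Part (b)

By (18), we may assume that row $K$ has law $Q$. The smoothed vector then has density proportional to $\det[\bar\psi_k(\xi_j)]^2$, where $\bar\psi_k(\xi)$ is the value of $\psi_k$ at the point of $\Lambda$ nearest to $\xi$. We have
$$\sum_{k<K}\|\bar\psi_k-\psi_k\|^2\le\sigma^{-2}\sum_{k<K}\|\psi_k'\|^2\le K^2\delta^2.$$
The ordered GUE spectrum has density $\det[\psi_k(\xi_j)]^2$. Lemma 7 in $L^2(\mathbb R)$ and Cauchy–Schwarz prove (b).

### Part (a)

Put
$$T=\sum_{k<K}|\lambda^k|-\frac{K-1}2|\lambda^K|,\qquad d_{ij}=x_i-x_j .$$
Fix row $K$, and let $\mathbb E_0$ denote the average over uniformly distributed lower rows. The principal specialization of $s_{\lambda^K}$ gives
$$\log\mathbb E_0e^{zT}=\sum_{i<j}\big(\chi(zd_{ij})-\chi(z(j-i))\big),\qquad\chi(u)=\log\frac{\sinh(u/2)}{u/2}.\tag{19}$$
In particular, $T$ is symmetric under $\mathbb E_0$.

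Under $P$, the conditional law of the lower rows is the uniform law tilted by $e^{-\varepsilon T}$. Since $0\le\chi(u)\le u^2/24$, the relative entropy of the uniform law with respect to the tilted law is
$$\log\mathbb E_0e^{-\varepsilon T}\le\frac{\varepsilon^2}{24}\sum_{i<j}d_{ij}^2\le\frac{\varepsilon^2\sigma^2K}{24}\sum_j\xi_j^2.$$
By (17) and $\varepsilon\sigma\le4\delta$, its $Q$-average is at most $C\eta^2$. By Pinsker's and Jensen's inequalities, the $Q$-average of the total variation distance between the two conditional laws is at most $C\eta$. Together with (18), this proves (a).

### Part (c)

First suppose $K\ge2$ and $\eta\le\eta_1$, for a small absolute constant $\eta_1\le\eta_0$. Under $G'$ the variable $T$ is symmetric, while $P(T=-t)=e^{2\varepsilon t}P(T=t)$. Therefore
$$2d_{TV}(P_K,G')\ge P(T<0)-P(T>0)=\mathbb E_P\tanh(\varepsilon|T|).\tag{20}$$

We show that $|T|$ is large with probability bounded below. By (17) and the two-point bound, the $Q$-expected number of pairs $i<j$ with $d_{ij}\le c_1\sigma\sqrt K$ is at most $Cc_1K^2$. There are at least $K^2/4$ pairs in all. So for a small absolute $c_1$, with $Q$-probability at least $1/2$, at least $K^2/8$ pairs have $d_{ij}>c_1\sigma\sqrt K$. If $\eta_1$ is small, then $c_1\sigma\sqrt K\ge2K$.

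By (19), the second and fourth cumulants of $T$ under $\mathbb E_0$ are
$$\frac1{12}\sum_{i<j}\big(d_{ij}^2-(j-i)^2\big)\qquad\text{and}\qquad-\frac1{120}\sum_{i<j}\big(d_{ij}^4-(j-i)^4\big).$$
Since $d_{ij}\ge j-i$, we have $\mathbb E_0T^4\le3(\mathbb E_0T^2)^2$. On the event just described we also have $\mathbb E_0T^2\ge c\sigma^2K^3$. The Paley–Zygmund inequality now gives
$$G_K\big(|T|\ge c_2\sigma K^{3/2}\big)\ge1/24.$$
By (a), the same event has $P$-probability at least $1/48$ if $\eta_1$ is small. Since $\varepsilon\sigma K^{3/2}\le4\eta_1$, inequality (20) yields
$$d_{TV}(P_K,G')\ge c\,\varepsilon\sigma K^{3/2}\ge c(1-q)\sigma K^{3/2}.$$

For general $K$, restrict both measures to the first $K'=\min(K,\lfloor(\eta_1/\delta)^{2/3}\rfloor)$ rows. Then $K'\ge2$ when $\delta$ is small. Restriction does not increase the distance, and under the restriction of $G'$ the lower rows are still uniform given row $K'$. The case already treated proves (c). ∎

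## 6. Proof of Theorem 2

Assume (i). Then $N,\sigma\to\infty$ by (4). For fixed $K$, the rescaled measures $G_K$ converge to the GUE corners process, by convergence of Riemann sums. Theorem 1(a) gives (ii), and (ii) implies (iii).

Now assume (iii), so that $Z=(X-a)/s\Rightarrow\mathcal N(0,1)$ for some sequences $a$ and $s>0$. Since $X$ is an integer, $s\to\infty$. It suffices to show that every subsequence has a further subsequence along which $\delta\to0$, so we pass to subsequences freely.

**Step 1: moment identities.** Put $Y=[X-m]$ and $\pi_k=\sum b_i^k-\sum c_j^k$. Thus $\pi_1=0$ and $\pi_2=\sigma^2$. By (1) and (5),
$$F(z):=\exp\sum_{k\ge2}\frac{\pi_kz^k}k=\mathbb E\exp\sum_{k\ge1}\frac{z^k}k\sum_j\big((c_j+w_jY)^k-c_j^k\big).$$
The inner sum over $j$ is a polynomial in $Y$ with no constant term and with leading term $Y^k\sum_jw_j^k$. Its coefficients are at most $2^k$, because $0\le c_j\le1$ and $\sum w_j=1$. So the Taylor coefficients of $F$ satisfy
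$$F_k=h_k(w)\,\mathbb EY^k+\sum_{l=1}^{k-1}O_k(1)\,\mathbb EY^l\qquad(k\ge1).\tag{21}$$
Here $\max(1/k!,\,w_0^k)\le h_k(w)\le1$. Taking $k=1$ and $k=2$ gives
$$\mathbb EY=0,\qquad\sigma^2=2h_2(w)\,\mathbb EY^2,\qquad\sigma^2/2\le\mathbb EY^2\le\sigma^2.\tag{22}$$
For $k=2,4$ the function $u^k-(|u|-1)_+^k$ is convex, so Lemma 1 gives
$$(R-2)_+^k\le\pi_k\qquad(k=2,4).\tag{23}$$

**Step 2: $X-m$ is asymptotic to $Y$.** Let $V=q^{X-m}$. The numbers $q^{\ell_i-m}/[N]$ sum to $1$, so (6) gives $\mathbb EV=1$ and $\mathbb EV^k\le k!$. Along a subsequence, $V$ converges in law, with all moments, to a variable of mean $1$. In particular, $V$ lies in a fixed compact subset of $(0,\infty)$ with probability bounded below.

We have $\log V=-\varepsilon sZ+\varepsilon(m-a)$. Since $Z$ cannot concentrate on intervals of vanishing length, $\varepsilon s$ is bounded. Since $Z$ is tight, $\varepsilon(m-a)$ is then bounded too. Along a further subsequence $\varepsilon s\to\theta$, and the limit of $V$ has moments $e^{\theta^2k(k-1)/2}$. These are at most $k!$ for all $k$, which forces $\theta=0$.

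Thus $V\to1$ in probability and $\varepsilon\to0$. For $q<1$ we have $X-m=-\varepsilon^{-1}\log V$ and $Y=(1-V)/(1-q)$, while for $q=1$ we have $X-m=Y$. Hence
$$X-m=Y(1+o_P(1)).\tag{24}$$
Since $s\to\infty$, the variables $X-m$ are not tight along any subsequence. By (22) and (24), $\sigma\to\infty$.

**Step 3: convergence of moments.** By (23), eventually $R\le3\sigma$. Then (2) gives $|\pi_k|\le k^2(3\sigma)^k$. So $F$ is bounded by an absolute constant on $|z|\le1/(6\sigma)$, and
$$|F_k|\le C(6\sigma)^k.\tag{25}$$
For even $k$, (21), (25) and Hölder's inequality give
$$\|Y\|_k^k\le C_k\big(\sigma^k+(1+\|Y\|_k)^{k-1}\big).$$
Hence every moment of $Y/\sigma$ is bounded. Along a subsequence, $Y/\sigma$ converges in law, with all moments, to a variable $Z_\infty$. By (22) it is centered and nondegenerate. By (24) and the convergence of types theorem it is Gaussian. By (21),
$$F_k/\sigma^k=h_k(w)\,\mathbb EZ_\infty^k+o(1).\tag{26}$$

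**Step 4: conclusion.** By (25) and (26), $(\limsup w_0)^k\,\mathbb EZ_\infty^k\le C6^k$ for all even $k$. A Gaussian variable is unbounded, so $w_0=\max_jw_j\to0$. Consequently $h_k(w)\to1/k!$, and (22) gives $\mathbb EZ_\infty^2=1$. For $k=4$, (26) now reads
$$\frac18+\frac{\pi_4}{4\sigma^4}\longrightarrow\frac3{24}.$$
So $\pi_4=o(\sigma^4)$. By (23), $R=o(\sigma)$, which is (i). ∎

## 7. Proofs of the corollaries

In this section, constants may depend on the fixed data in the hypotheses.

**Proof of Corollary 3.** Since $|\ell_i-m|=O(N)$, we have $R=O(1)$. Under (A), inequality (3) gives
$$\sigma^2\ge cN^{-2}\sum_i(\nu_i-m)^2\ge c'N,$$
because $\mathsf f$ is not almost everywhere constant. Under the stated hypotheses, (4) gives $\sigma\asymp\sqrt N$ and $\delta\asymp N^{-1/2}$. If $\gamma>0$, then also $(1-q)\sigma\asymp N^{-1/2}$. Apply Theorem 1(a) and (c). ∎

For the other two corollaries, $\varepsilon=\gamma/N\to0$ and $q^N\to0$. Put
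$$\mu_j=\nu_{N-j}-\nu_N,\qquad S_k=\sum_{j=0}^{N-1}q^{k(j+\mu_j)},\qquad\varrho=q^{\nu_N-m}=\frac{[N]}{S_1}\ge1.$$
Then $b_{N-j}=(1-\varrho q^{j+\mu_j})/(1-q^N)$. For large $N$ it follows that
$$\varrho\le R\le3\varrho,\qquad\sigma^2=\frac{\varrho^2S_2-\sum_{j<N}q^{2j}}{(1-q^N)^2}.\tag{27}$$

**Proof of Corollary 4.** (a) The hypothesis says that $\varepsilon e_N=o(\log(1/\varepsilon))$, and (A) gives $e_N=o(\sqrt N)$. Set
$$\alpha=-\mathsf f'(1),\qquad n=\lfloor1/\varepsilon\rfloor,\qquad J=\lceil(5e_N+2/\varepsilon)/\alpha\rceil.$$
Then $n=O(J)$ and $J=o(N)$. So, uniformly in $j\le n+J$,
$$|\mu_j-\alpha j|\le2e_N+o(j).$$
Summing over $j\le n$ gives $S_1\ge c\varepsilon^{-1}e^{-2\varepsilon e_N}$. Hence
$$R\le3\varrho\le Ce^{2\varepsilon e_N}=\varepsilon^{-o(1)}.$$

For $0\le j\le n$ and large $N$ we also have $\mu_{j+J}-\mu_j\ge1/\varepsilon$. So one of the two indices $l\in\{j,j+J\}$ satisfies $|\nu_{N-l}-m|\ge1/(2\varepsilon)$. Each index $l$ arises at most twice. By (3),
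$$\sigma^2\ge\sum_lq^{2l}\big(1-q^{\nu_{N-l}-m}\big)^2\ge c\,\varepsilon^{-1}q^{2(n+J)}=\varepsilon^{-1+o(1)}.$$
Thus $\delta\to0$, and Theorem 2 applies.

Next, $m=\nu_N+\varepsilon^{-1}\log\varrho=o(N)$. By (4),
$$\sigma^2\le\frac{2R}{1-q}\le Ce^{2\varepsilon e_N}\frac N\gamma.$$
The exponential is bounded when $\gamma\le\sqrt N$, and it is $N^{o(1)}$ in any case. Therefore $\sigma^2=o(N)$.

Finally, if $\gamma=O(\sqrt N\log N)$, then $\frac N\gamma\log\frac N\gamma\ge c\sqrt N$, so the hypothesis of (a) follows from (A). If $e_N=O(1)$, it follows from $N/\gamma\to\infty$.

(b) Take a subsequence along which $\gamma/(\sqrt N\log N)\to\infty$. Along it, lower $\nu_N$ by
$$d=\lceil\varepsilon^{-1}\log(1/\varepsilon)\rceil=o(\sqrt N).$$
This preserves (A). Now $\mu_j\ge d$ for $j\ge1$, so $S_2\le1+\varepsilon^2/(1-q^2)\le2$ for large $N$. By (27), $\sigma^2\le8R^2$. Thus $\delta\not\to0$, and by Theorem 2 no normalization of $\lambda^1_1$ has a standard normal limit. ∎

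**Proof of Corollary 5.** Put $p=q^n$. Then $p\sim e^{-\theta\gamma}\to0$ and $q^N=o(p)$. The hypotheses give
$$S_k=\frac{1-p^k(1+o(1))}{1-q^k}\quad(k=1,2),\qquad\varrho=1+p(1+o(1)).$$
By (27), $R\asymp1$ and
$$\sigma^2\sim\frac{2p}{1-q^2}\sim\frac N\gamma e^{-\theta\gamma}.$$
By Theorem 2, the GUE limit holds if and only if $\theta\gamma+\log\gamma-\log N\to-\infty$. As a function of $\gamma$, this expression is increasing with derivative at least $\theta$, and it is $O(1)$ when $\theta\gamma=\log N-\log\log N+O(1)$. This gives the stated condition. ∎

## References

[AG] A. Aggarwal, V. Gorin, *Gaussian unitary ensemble in random lozenge tilings*, Probab. Theory Related Fields 184 (2022); arXiv:2106.07589.

[Ba] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001).

[BO] A. Borodin, G. Olshanski, *The boundary of the Gelfand–Tsetlin graph: a new approach*, Adv. Math. 230 (2012).

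[BDER] S. Bubeck, J. Ding, R. Eldan, M. Rácz, *Testing for high-dimensional geometry in random graphs*, Random Structures Algorithms 49 (2016).

[CS] H. B. Curry, I. J. Schoenberg, *On Pólya frequency functions IV: the fundamental spline functions and their limits*, J. Analyse Math. 17 (1966).

[GP] V. Gorin, G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. 43 (2015); arXiv:1301.0634.

[JL] T. Jiang, D. Li, *Approximation of rectangular beta-Laguerre ensembles and large deviations*, J. Theoret. Probab. 28 (2015).

[JN] K. Johansson, E. Nordenstam, *Eigenvalues of GUE minors*, Electron. J. Probab. 11 (2006).

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[MM] E. Meckes, M. Meckes, *Random matrices with prescribed eigenvalues and expectation values for random quantum states*, arXiv:1711.02710.

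[MP] S. Mkrtchyan, L. Petrov, *GUE corners limit of $q$-distributed lozenge tilings*, Electron. J. Probab. 22 (2017); arXiv:1703.07503.

[No] J. Novak, *Lozenge tilings and Hurwitz numbers*, J. Stat. Phys. 161 (2015); arXiv:1407.7578.

[OR] A. Okounkov, N. Reshetikhin, *The birth of a random matrix*, Mosc. Math. J. 6 (2006).

[Ol] G. Olshanski, *Extended Gelfand–Tsetlin graph, its $q$-boundary, and $q$-B-splines*, arXiv:1607.04201.

[OV] G. Olshanski, A. Vershik, *Ergodic unitarily invariant measures on the space of infinite Hermitian matrices*, arXiv:math/9601215.

[Pe] L. Petrov, *The boundary of the Gelfand–Tsetlin graph: new proof of Borodin–Olshanski's formula, and its $q$-analogue*, Mosc. Math. J. 14 (2014).
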